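# A short proof that planar graphs have large 4-degenerate induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lukot'ka, Mazák and Zhu proved that every connected planar graph of average degree $\bar d\ge2$ has a 4-degenerate induced subgraph containing at least $(38-\bar d)/36$ of its vertices. We give a short, self-contained proof with a single discharging rule. The same lemmas give their companion theorem: in every planar graph with at least seven vertices, deleting a suitable vertex allows six more vertices of degree at most four to be removed in succession.

## 1. Introduction

Graphs are finite and simple. To *collect* a vertex is to remove it when its current degree is at most 4. A graph is *4-degenerate* if all its vertices can be collected in succession. Let $f(G)$ be the least number of vertices whose deletion makes $G$ 4-degenerate.

The study of large induced degenerate subgraphs goes back to Alon, Kahn and Seymour [1]. The following two theorems are the main results of Lukot'ka, Mazák and Zhu [4].

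**Theorem 1.** *If $G$ is a planar graph with $n$ vertices, $m$ edges and $\tau$ tree components, then*
$$f(G)\le \frac{m-n+\tau}{18}.$$
*In particular, a connected planar graph of average degree $\bar d\ge 2$ has a 4-degenerate induced subgraph with at least $(38-\bar d)n/36$ vertices.*

The second statement follows from the first by putting $\tau=0$ and $m=\bar dn/2$.

**Theorem 2.** *In every planar graph with at least seven vertices, one can delete a vertex and then collect at least six vertices.*

Theorem 1 implies that every planar graph has a 4-degenerate induced subgraph on more than $8/9$ of its vertices. This is the best known lower bound; see [2, 3]. The icosahedron gives the upper bound $11/12$, which is conjectured to be the truth [3, 4].

To my knowledge, the only previous proof of these theorems is that of [4]. It uses seventeen types of vertices and three stages of discharging. It then examines fourteen configurations around a vertex of degree 5, and further configurations around vertices of higher degree. A potential function is evaluated separately for more than thirty reductions.

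**What is new.** We prove the same statements by a simpler argument. Adding edges can only make collecting harder, so we look for a removable set in a triangulation containing $G$. Only afterwards do we count edges in $G$ itself. Three short local lemmas and one rule then suffice to find the set needed for Theorem 1. The rule is that a vertex of degree $d\ge7$ shares $d-6$ equally among its relevant neighbours of degree 5. The edges are counted once, in Proposition 8.

Theorem 1 is proved in Sections 2–4. Section 5 is needed only for Theorem 2. We use only Euler's formula and elementary facts about plane triangulations.

From [4] we keep the induction on $m-n$, the idea of working inside an innermost short cycle, and, in Section 5, a transfer of $1/5$ between vertices at distance two. The sets that we call fans and extended wheels also occur among the reductions of [4]. No result of that paper is used.

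## 2. Clearing

The *core* of a graph is its largest subgraph in which all degrees are at least 5. It may be empty, and it is what remains after collecting vertices for as long as possible.

For $z\in V(G)$, let $R_G(z)$ be the set of vertices of $G$ outside the core of $G-z$. It consists of $z$ and all vertices that can be collected after deleting $z$. We say that $z$ *clears* the elements and subsets of $R_G(z)$. A set is *clearable* if some vertex clears it. The following facts are immediate from the definition of the core and will be used freely.

- Every vertex with at most four neighbours outside $R_G(z)$ belongs to $R_G(z)$.
- If $z$ clears $y$, then $z$ clears $R_G(y)$.
- If $G$ is a spanning subgraph of $T$, then $R_T(z)\subseteq R_G(z)$.

## 3. Clearable sets in a triangulation

Throughout this section, $T$ is a plane triangulation of minimum degree at least 5. Degrees $d(v)$, closed neighbourhoods $N[v]$ and the sets $R(z)$ refer to $T$. The neighbours of a vertex, in their cyclic order, form a cycle called its *ring*.

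**Peeling.** *Let $d(v)=5$, and let $P$ be a path with at most four vertices on the ring of $v$. Suppose that its vertices have degree at most 6, except possibly one of degree 7. If $z$ clears $N[v]\setminus V(P)$, then $z$ clears $N[v]$.*

Indeed, each end of $P$ has two cleared neighbours. While at least two vertices remain, one end has degree at most 6 and is cleared. The last vertex has three cleared neighbours, so it is cleared too.

### 3.1. An innermost short cycle

Consider the cycles of length at most 4 with a vertex in their interior. The outer triangle is one of them. Choose such a cycle $C$ enclosing as few faces as possible, and let $D$ be the closed disc that it bounds. Then no other cycle of length at most 4 in $D$ encloses a vertex.

Call the vertices in the interior of $D$ *inner*. An inner vertex is

- *red* if it has degree 5 and no neighbour on $C$;
- *heavy* if it has degree at least 7.

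All neighbours of a red vertex are inner. Let $S$ be the set of red vertices and $H$ the set of heavy vertices. Let $B$ be the set of inner vertices of degree at least 6 that have a neighbour on $C$.

**Lemma 3.** $\displaystyle |S|>|B|+\sum_{w\in H}(d(w)-6).$

*Proof.* Let $k\le4$ be the length of $C$. Let $I$ be the set of inner vertices, $A$ the set of inner vertices with a neighbour on $C$, and $q$ the number of edges between $I$ and $C$.

By minimality, $C$ has no chord in $D$. Also, no inner vertex has three neighbours on $C$. Otherwise those three edges would cut $D$ into discs bounded by cycles of length at most 4, so this vertex would be the only inner vertex and would have degree at most 4. Thus the faces in $D$ on the $k$ edges of $C$ have distinct inner third vertices, and $q\ge |A|+k$.

By Euler's formula, $D$ contains $3|I|+2k-3$ edges. The $3|I|+k-3$ edges not on $C$ all meet $I$, so $\sum_{u\in I}d(u)=6|I|+2k-6-q$. Hence
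$$|S|+|A\setminus B|-\sum_{w\in H}(d(w)-6)=\sum_{u\in I}(6-d(u))=q+6-2k>|A|. \qquad\square$$

Minimality also restricts adjacencies. Let $w$ be inner and let $a$ be an inner neighbour of $w$.

- If $y$ is adjacent to both $w$ and $a$, then $way$ is a face. So $y$ is next to $a$ on the ring of $w$.
- If $y\notin N[w]$ is adjacent to $a$ and to another inner neighbour $b$ of $w$, then the cycle $wayb$ encloses no vertex. So it encloses the diagonal $ab$, and $wab$ and $yab$ are faces.

Three vertices cannot be pairwise consecutive on a ring of length at least 5. Therefore:

**(P)** *If $w$ is inner, every other vertex is adjacent to at most two inner neighbours of $w$.*

In particular, the ring of a red vertex $v$ is an induced 5-cycle, and each of its vertices has exactly three neighbours in $N[v]$. Each ring edge lies on one face not containing $v$, and we call the third vertex of that face *opposite* to $v$. The five opposite vertices lie outside $N[v]$ and are distinct by (P). They are the only vertices outside $N[v]$ with two neighbours in $N[v]$.

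### 3.2. Three local lemmas

We look for clearable seven-vertex sets of two kinds:

- a *fan* consists of a heavy vertex and any six of its inner neighbours;
- an *extended wheel* is a set $N[v]\cup\{z\}$, where $v$ is red and $z\notin N[v]$.

**In Lemmas 4–6, assume that no fan and no extended wheel is clearable.** Write $r(w)$ for the number of red neighbours of $w$.

**Lemma 4.** *If $w$ is heavy, then $r(w)\le5$. If also $d(w)\le8$, then $r(w)\le4$.*

*Proof.* Let $X_w$ consist of $w$ and its red neighbours. Since $w$ clears $X_w$ and no fan is clearable, $r(w)\le5$.

The non-red neighbours of $w$ divide its ring into $d(w)-r(w)\ge2$ *runs* of red vertices, some possibly empty. Call a non-red neighbour $z$ a *trigger* if the two runs beside it contain at least $d(w)-5$ vertices in total. A trigger is inner, since it has a red neighbour. It clears these two runs, then $w$, and hence all of $X_w$.

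If $r(w)=5$ and $d(w)\le8$, there are two or three runs. The two longest contain at least four vertices in total, so there is a trigger $z$ between them. Then $X_w\cup\{z\}$ is a clearable fan, a contradiction. $\square$

Call a red vertex *weak* if it has at most two heavy neighbours, of which at most one has degree at least 8.

**Lemma 5.** *Suppose that every heavy vertex $w$ gives each red neighbour at least $1/2$ if $d(w)\ge8$, and at least $1/\max\{3,r(w)\}$ if $d(w)=7$. Then every red vertex that is not weak receives at least 1.*

*Proof.* Suppose that a red vertex $v$ is not weak and receives less than 1. By Lemma 4, each heavy neighbour gives it at least $1/4$. So $v$ has exactly three heavy neighbours, all of degree 7, and one of them, $w$, has $r(w)=4$.

The ring of $w$ has three runs. One of them contains at least two vertices and so has a trigger at each end. Thus there are at least two triggers. Every trigger $z$ has at least five neighbours outside $X_w$, since otherwise another trigger $z'$ would clear the fan $X_w\cup\{z,z'\}$. Consequently every trigger has degree at least 7, and a trigger lying between two red vertices on the ring has degree at least 8.

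Let the ring of $v$ be $w,a,b,b',a'$, so that $a,v,a'$ are consecutive on the ring of $w$. If neither $a$ nor $a'$ is red, then $\{v\}$ is a run. One of the other two runs is nonempty, so $a$ or $a'$ is a trigger between two red vertices. This is impossible, as both have degree at most 7. By symmetry, assume that $a'$ is red.

- If $a$ is red, then $b$ clears $v,a,a'$, then $w$, and then $b'$.
- If $a$ is not red, it is a trigger, so it has degree 7 and clears $v,a',w$. At most one of $b,b'$ is then heavy, and $a$ clears both by peeling.

In either case, some vertex clears $N[v]$, and hence also the four red neighbours of $w$. At least one of these lies outside $N[v]$. This gives a clearable extended wheel, a contradiction. $\square$

**Lemma 6.** *Let $v$ be weak, and let $w$ be a neighbour of $v$ of largest degree. Then $R(w)=N[v]$. If $w$ is heavy, then $r(w)\le\min\{3,d(w)-6\}$.*

*Proof.* By peeling, $w$ clears $N[v]$. Since no extended wheel is clearable, $R(w)=N[v]$. So all red neighbours of $w$ lie in $N[v]$, and $r(w)\le3$.

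Suppose that $r(w)\ge d(w)-5\ge2$. Then some red vertex $u$ is next to $w$ on the ring of $v$. Let $z$ be the vertex opposite to $v$ across $uw$. It clears $u$, then $v$, and then all red vertices of $N[v]$. Counting $z$ itself, $w$ has at least $r(w)+1\ge d(w)-4$ neighbours in $R(z)$. So $z$ clears $w$, and hence the extended wheel $N[v]\cup\{z\}$, a contradiction. $\square$

### 3.3. The discharging rule

**Proposition 7.** *The triangulation $T$ has a clearable fan, a clearable extended wheel, or a red vertex $v$ such that every neighbour of $v$ clears $N[v]$.*

*Proof.* Assume that the first two outcomes fail. Let each heavy vertex $w$ share $d(w)-6$ equally among its red neighbours, if it has any. By Lemma 3, some red vertex $v$ receives less than 1.

By Lemma 4 the shares satisfy the hypothesis of Lemma 5, so $v$ is weak. If $v$ had a heavy neighbour, then by Lemma 6 a neighbour of largest degree would give it at least 1. So all neighbours of $v$ have degree at most 6, and each of them clears $N[v]$ by peeling. $\square$

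## 4. Proof of Theorem 1

For $X\subseteq V(G)$, let $m(X)$ be the number of edges of $G$ with at least one end in $X$.

**Proposition 8.** *Every nonempty planar graph $G$ of minimum degree at least 5 has a clearable set $X$ such that $m(X)\ge|X|+18$ and every vertex of $G-X$ has degree at least 2 in $G-X$.*

*Proof.* Let $R$ be a largest set of the form $R_G(z)$. All degrees in $G-R$ are at least 5. Also, $G[R]$ is connected, because each collected vertex has a previously removed neighbour.

If $|R|\ge12$, then $m(R)\ge5|R|/2\ge|R|+18$, and we take $X=R$.

Suppose that $|R|=11$. If all its vertices had degree 5 in $G$, then by parity some edge would leave $R$. The outer end of that edge would clear all of $R$, contrary to maximality. So the degrees of the vertices of $R$ sum to at least 56. The planar graph $G[R]$ has at most 27 edges, so $m(R)\ge29$, and again we take $X=R$.

We may now assume that
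$$|R_G(z)|\le10\quad\text{for every vertex }z. \tag{1}$$
Add edges to $G$ to obtain a plane triangulation $T$, and apply Proposition 7. Rings, fans, extended wheels and $N[v]$ refer to $T$. Whatever a vertex clears in $T$, it also clears in $G$.

Our set $X$ will be a fan, an extended wheel, or $N[v]$ for a red vertex $v$. By (P), a vertex outside such a set has at most three neighbours in it. So the condition on $G-X$ holds automatically.

Suppose that $T$ has a clearable fan $X$. Its six ring vertices lie on a ring of length at least 7 and span only ring edges, so they span at most five edges. Hence $m(X)\ge 6\cdot5-5=25$, as required.

Otherwise there is a red vertex $v$ such that $W=N[v]$ lies in a clearable set $W\cup\{z\}$ with $z\notin W$, or is cleared by every ring vertex of $v$. All five edges at $v$ belong to $G$. Let $\sigma\ge25$ be the sum of the $G$-degrees of the ring vertices, and let $\rho\le5$ be the number of ring edges in $G$. Then
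$$m(W)=\sigma-\rho\ge20 .$$

**Case 1: $m(W)\ge24$.** Take $X=W$.

**Case 2: $m(W)\in\{22,23\}$.** Some extended wheel $W\cup\{z\}$ is clearable in $G$. Indeed, either we already have one, or every ring vertex clears $W$. In the latter case, $\sigma\le28$ gives a ring vertex of $G$-degree 5, and we let $z$ be a $G$-neighbour of it outside $W$. By (P), $z$ has at least three $G$-neighbours outside $W$. So $m(W\cup\{z\})\ge25$, and we take $X=W\cup\{z\}$.

**Case 3: $m(W)\le21$.** Either $\sigma=25$, or $\sigma=26$ and $\rho=5$. In both cases $v$ clears $W$ in $G$, and the ring contains a path $P$ of four vertices of $G$-degree 5. Let $Z$ be the set of their $G$-neighbours outside $W$. In $G$, every vertex of $Z$ clears a vertex of $P$, then $v$, and hence $W$.

At least eight edges join $P$ to $Z$. Each vertex of $Z$ has one neighbour on $P$, except that the vertices opposite to $v$ across the three edges of $P$ may have two. So $|Z|\ge5$. By (1), some $z\in Z$ lies outside $R_G(v)$, and therefore has at least five $G$-neighbours outside $W$. Thus $m(W\cup\{z\})\ge25$, and we take $X=W\cup\{z\}$. $\square$

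*Proof of Theorem 1.* Tree components contribute zero to both sides. So it suffices to prove $f(G)\le(m-n)/18$ when $G$ has no tree component. We use induction on $n$; the empty graph is trivial.

Suppose first that the core $K$ of $G$ is not all of $G$, and put $Y=V(G)\setminus V(K)\neq\emptyset$. Each component of $G[Y]$ contains a cycle or has an edge to $K$. Hence $m(Y)\ge|Y|$, and by induction
$$f(G)=f(K)\le\frac{(m-m(Y))-(n-|Y|)}{18}\le\frac{m-n}{18}.$$

Otherwise, take $X$ from Proposition 8 and a vertex $z$ that clears it. The core of $G-z$ is a subgraph of $G-X$, and $G-X$ has no tree component. By induction,
$$f(G)\le1+f(G-X)\le1+\frac{(m-m(X))-(n-|X|)}{18}\le\frac{m-n}{18}. \qquad\square$$

## 5. Proof of Theorem 2

If the core of the graph is empty, we may delete any vertex and collect all the others. Otherwise it suffices to prove the theorem for the core, and hence for a triangulation $T$ obtained from the core by adding edges. Suppose that $|R(z)|\le6$ for every vertex $z$ of $T$. We use the notation of Section 3. Lemmas 4–6 apply, because fans and extended wheels have seven vertices.

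Call a red vertex $v$ *flat* if its neighbours have degree at most 6, except possibly one of degree 7. By peeling, $R(u)=N[v]$ for every neighbour $u$ of a flat vertex $v$. No such $u$ has degree 5, since a neighbour of $u$ outside $N[v]$ would then clear seven vertices. It follows that:

**(F)** *If $v$ is flat, each neighbour of $v$ has degree 6 or 7 and has no neighbour of degree 5 other than $v$. Each vertex opposite to $v$ has degree at least 7.*

For the last assertion, note that an opposite vertex lies outside $R(u)=N[v]$ and has two neighbours in it.

Make the following payments.

1. A heavy vertex $w$ of degree 7 gives $1/\max\{2,r(w)\}$ to each red neighbour.
2. A heavy vertex of degree at least 8 gives 1 to each weak neighbour and $1/2$ to each other red neighbour.
3. A heavy vertex gives $1/5$ to each flat vertex to which it is opposite.
4. A vertex of $B$ gives 1 to each flat neighbour.

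**Every red vertex $v$ receives at least 1.** By Lemma 5, we may assume that $v$ is weak. If it has a neighbour of degree at least 8, it receives 1 by rule 2. If instead it has two neighbours of degree 7, then by Lemma 6 each has only one red neighbour and gives $v$ the amount $1/2$. Otherwise $v$ is flat. If it has a neighbour in $B$, rule 4 applies. If not, (F) shows that no neighbour of $v$ is adjacent to $C$. So its five opposite vertices are inner, hence heavy, and rule 3 gives it 1.

By (F), rule 4 costs at most $|B|$ in total. The following claim therefore contradicts Lemma 3 and completes the proof.

**Every heavy vertex $w$ pays at most $d(w)-6$ under rules 1–3.** Write $d=d(w)$ and $r=r(w)$, and let $t$ be the number of flat vertices to which $w$ is opposite.

Each of these flat vertices is adjacent to a pair of consecutive vertices on the ring of $w$. By (F), these pairs are disjoint, and neither their vertices nor the ring vertices beside them are red. Thus $2t\le d$. If $r,t\ge1$, the two vertices bounding a nonempty red run are distinct and belong to no pair. So
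$$r+2t+2\le d\qquad\text{if } r,t\ge1. \tag{2}$$
We also have
$$r\le d-5\qquad\text{if } t\ge1. \tag{3}$$
To see this, let $p,a,b,q$ be consecutive on the ring of $w$, where $a,b$ are adjacent to a flat vertex $v$ to which $w$ is opposite. We may assume that $d(a)=6$. None of these four vertices is red. If the other $d-4\ge3$ ring vertices were all red, then $p$ would clear them, then $w$, then $a$, and then $v$. This would give $|R(p)|\ge7$, which proves (3).

*Suppose that $d=7$.* If $t=0$, then $w$ pays at most 1. Otherwise $r\le2$ by (3). For $r=0,1,2$ we have $t\le3,2,1$ respectively, so $w$ pays at most $\frac35$, $\frac12+\frac25$ or $1+\frac15$. The last amount is too large, and we avoid it by adjusting rule 1: *a vertex of degree 7 with exactly two red neighbours gives each of them only $1/3$.* Every red vertex still receives at least 1, since the argument above used only the hypothesis of Lemma 5 and the payment $1/2$ when $r=1$. The last amount becomes $\frac23+\frac15<1$.

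*Suppose that $d\ge8$.* If $v$ is a weak neighbour of $w$, then $N[v]=R(w)$ by Lemma 6. This determines $v$, as the only vertex of $R(w)$ adjacent to all the others. So $w$ has at most one weak neighbour. Under rule 2 it therefore pays $s/2$, where either $s=r$, or $r\ge1$ and $s=r+1\le\min\{4,d-5\}$ by Lemma 6.

If $t=0$, this and Lemma 4 give $s/2\le d-6$. If $t\ge1$, then $s\le d-5$ by (3), and $s+2t\le d$ by (2) and the bound $2t\le d$. So $w$ pays
$$\frac s2+\frac t5=\frac{4s+(s+2t)}{10}\le\frac{4(d-5)+d}{10}=\frac{d-4}{2}\le d-6. \qquad\square$$
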